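# On Waldschmidt's Conjectures Concerning the Approximation of Exponentials and Logarithms at Almost All Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two conjectures of Waldschmidt on the distance between logarithms of algebraic numbers $\alpha_i$ and algebraic numbers $\beta_i$, in bounded degree, for almost all $(\beta_i)$ in any number field and for all $(\alpha_i)$. For almost all rational $(\beta_i)$ we obtain a lower bound for polynomials in the $e^{\beta_i}$ which has the best possible exponent and holds at every height. We also show that $\Vert\theta^n\Vert\ge e^{-\varepsilon n}$ for almost all $n$, for every transcendental number $\theta>1$.

## § 1. Mahler's Problem and the Conjectures of Waldschmidt

Write $\Vert x\Vert$ for the distance from a real number $x$ to $\mathbb Z$. Mahler [14] showed in 1953 that $\Vert e^b\Vert\ge b^{-40b}$ once the integer $b$ is large. Later work of Mahler, Mignotte and Wielonsky (see [23]) brought $40$ down to $19.183$ without changing the shape of the estimate. *Mahler's problem* asks for more:

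> (?) Is there a constant $c$ such that $\Vert e^b\Vert\ge e^{-cb}$ for every positive integer $b$?

Waldschmidt [22] placed this question in a general setting. We keep his numbering, and $\mathrm h$ denotes the absolute logarithmic Weil height.

**Conjecture 2.** – *There is an absolute constant $c_2$ with the following property. Let $\lambda_1,\dots,\lambda_m$ be $\mathbb Q$-linearly independent logarithms of algebraic numbers $\alpha_1,\dots,\alpha_m$, and let $\beta_1,\dots,\beta_m$ be algebraic. Let $D$ be the degree of the field generated by the $\alpha_i$ and the $\beta_i$, and let $h$ be an upper bound for the numbers $\mathrm h(\alpha_i)$, $\mathrm h(\beta_i)$, $|\lambda_i|/D$ and $1/D$. Then*
$$\sum_{i=1}^m|\lambda_i-\beta_i|\ge\exp\{-c_2mD^{1+1/m}h\}.\tag{1}$$

The case $m=1$, where the bound reads $\exp\{-c_0D^2h\}$, is his Conjecture 0. It contains Mahler's problem. His Conjecture 1, on linear forms in several logarithms, is not considered here.

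The known results are of three kinds.

* *When both $\alpha$ and $\beta$ vary*, one has the estimates of Nesterenko–Waldschmidt [16] and Roy–Waldschmidt [18]. Up to logarithmic factors they give $D^{2+1/m}h^2$ in place of $D^{1+1/m}h$, because the heights of the $\alpha_i$ and of the $\beta_i$ get multiplied.

* *When $\beta$ is fixed and $D$ is bounded*, Siegel's method [19] gives bounds of the conjectured shape; see Kappe [12] for $m=1$. For rational $\beta$, Baker [1] obtained a sharp measure, which Mahler [15] made explicit. These results require $\log h$ to exceed a large multiple of $\mathrm h(\beta)$. Mahler's problem, where $\log h$ is about $\mathrm h(\beta)$, lies outside this range.

* *When $\alpha$ is fixed*, there has been recent progress. The numbers $\pi$ [17] and $\log\alpha$, for positive rational $\alpha\ne1$ [4], [13], have irrationality exponent $2$. These results are ineffective and are not uniform in $\alpha$.

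A proof of Schanuel's conjecture has also just been announced [17]. We make no use of it, nor of the results in the last item.

## § 2. Sharp Estimates at Almost All Points

Let $K\subset\mathbb C$ be a number field of degree $d$, and let $w_1=1,w_2,\dots,w_d$ be a $\mathbb Z$-basis of its ring of integers $\mathcal O$. For $\beta\in K^m$, let $B(\beta)$ be the least integer $B\ge2$ such that
$$\beta_i=\frac{a_{i1}w_1+\dots+a_{id}w_d}{q_i}\qquad(1\le i\le m)\tag{2}$$
with integers $|a_{ij}|\le B$ and $1\le q_i\le B$. The number of $\beta\in K^m$ with $B(\beta)\le B$ has order of magnitude $B^{m(d+1)}$, and $(2B+1)^{md}$ of them lie in $\mathcal O^m$.

**Definition.** A set $\mathcal E\subset K^m$ is *negligible* if it has $o(B^{m(d+1)})$ elements with $B(\beta)\le B$, and if only $O(B^{md-\eta})$ of these lie in $\mathcal O^m$, for some $\eta>0$.

Finite sets, proper $\mathbb Q$-subspaces of $K^m$, and finite unions of negligible sets are negligible.

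**Theorem 1.** – *Let $m$ and $D_0$ be positive integers. There is a negligible set $\mathcal E\subset K^m$ with the following property. Let $\beta\in K^m\setminus\mathcal E$, and let $\lambda_1,\dots,\lambda_m$ be logarithms of algebraic numbers $\alpha_1,\dots,\alpha_m$. Assume that the field generated by the $\alpha_i$ and the $\beta_i$ has degree $D\le D_0$. Let $h$ be an upper bound for the $\mathrm h(\alpha_i)$ and the $\mathrm h(\beta_i)$. Then*
$$\sum_{i=1}^m|\lambda_i-\beta_i|\ge\exp\{-4mD^{1+1/m}h\}.$$

**Remark 1.** This is (1), with the conjectured dependence on $m$, $D$ and $h$, and with $c_0=c_2=4$. The set $\mathcal E$ depends neither on the $\alpha_i$ nor on $h$. No assumption on the size or the independence of the $\lambda_i$ is needed.

**Remark 2.** Theorem 1 falls short of the full conjectures. The set $\mathcal E$ depends on $D_0$, and we prove nothing at its points. In particular Mahler's problem, which concerns every $b$, remains open.

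For rational $\beta$ there is a more precise statement. Let $P=\sum p_\nu X^\nu$ be a nonzero polynomial in $\mathbb Z[X_1,\dots,X_m]$, and let $x\in\mathbb C^m$. Put $e^x=(e^{x_1},\dots,e^{x_m})$ and
$$H(P)=\max_\nu|p_\nu|,\qquad \Pi(P)=\prod_{p_\nu\ne0}|p_\nu|,\qquad M(P,x)=\max_\nu|p_\nu e^{\nu\cdot x}|.$$

**Theorem 2.** – *Let $m$ and $\Delta$ be positive integers and let $\varepsilon>0$. There is a negligible set $\mathcal E\subset\mathbb Q^m$ such that, for every $\beta\in\mathbb Q^m\setminus\mathcal E$ and every nonzero $P\in\mathbb Z[X_1,\dots,X_m]$ with partial degrees at most $\Delta$,*
$$|P(e^\beta)|\ge\frac{M(P,\beta)}{\Pi(P)}\,\bigl(H(P)B(\beta)\bigr)^{-\varepsilon}.\tag{3}$$

**Remark 3.** This is Baker's inequality [1] without the condition that $H(P)$ be large. By the box principle, $-\varepsilon$ cannot be replaced by a positive exponent. An exceptional set is necessary as well: for $\varepsilon<1/2$ and large $q$, (3) fails when $\beta=1/q$ and $P=(2q-1)X-(2q+1)$.

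**Remark 4.** Take $m=1$. Applied to the minimal polynomial of $\alpha$, (3) lets one replace $4D^2$ by $D(D+1)+\varepsilon$ in Theorem 1 when $K=\mathbb Q$. Applied to linear polynomials, it shows that all but $O(B^{1-\eta})$ of the positive integers $b\le B$ satisfy
$$q\,\Vert qe^b\Vert\ge(qe^b)^{-\varepsilon}\qquad\text{for every integer }q\ge1.$$

The case $q=1$ is Mahler's inequality with an arbitrarily small $c$. If one only asks for an exceptional set of density zero, this case holds for every transcendental base.

**Theorem 3.** – *Let $\theta>1$ be transcendental, let $\xi\neq0$ be real and let $\varepsilon>0$. The set of positive integers $n$ with $\Vert\xi\theta^n\Vert<\theta^{-\varepsilon n}$ has density zero.*

**Remark 5.** Thue [21] and Hardy [10] showed that the inequality cannot hold for all large $n$. For $\theta=\pi$, the transcendence measure in [16] gives only $\Vert\pi^n\Vert\ge\exp\{-cn^2(\log n)^2\}$. For algebraic $\theta>1$, Corvaja and Zannier [5] proved that $\Vert\theta^n\Vert^{1/n}\to1$ unless a power of $\theta$ is a Pisot number. Hence, *for every real $\theta>1$, either a power of $\theta$ is a Pisot number, or $\Vert\theta^n\Vert^{1/n}\to1$ along a set of density one.*

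**Remark 6.** Theorems 1 and 2 are proved by comparing many points $x+z$, where the $z$ are rational and of small height. We take the tensor product of the polynomials which are too small at these points, and keep a single homogeneous component. The large unknown $x$ then factors out, and Siegel's method applies to what is left.

The use of tensor products together with the law of large numbers comes from the theorems of Roth and Schmidt, as presented by Faltings and Wüstholz [7]. At a single point, Siegel's method has been applied to symmetric powers by Chudnovsky [3] and by Fischler and Rivoal [8]. Lemma 1 below is a form of the classical Siegel–Shidlovskii construction [19], and our treatment of very large heights follows [1] and [12].

Theorem 3 has a separate proof, built on Thue's principle that one very good approximation rules out later ones. Lemma 4 adapts an argument of Davenport and Schmidt [6].

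## § 3. Proofs

We write $\mathbb Z^n[S]$ for the set of vectors of $\mathbb Z^n$ with entries in $[-S,S]$. The *house* of an algebraic number is the largest modulus of its conjugates. We use the following standard facts.

* *Siegel's lemma.* A system of $a$ homogeneous linear equations in $b>a$ unknowns, with integer coefficients bounded by $U\ge1$, has a nonzero integer solution bounded by $(bU)^{a/(b-a)}$.
* *Its relative form* ([2], Theorem 2.9.19). If $u_1,\dots,u_{2D}$ lie in a number field of degree $D$ and are not all zero, then $\sum p_iu_i=0$ for some nonzero $p\in\mathbb Z^{2D}$ with $\max|p_i|\le\sqrt{2D}\,\exp\mathrm h(u_1:\dots:u_{2D})$.
* *Hoeffding's inequality* [11]. A sum of $k$ independent random variables, each confined to an interval of length $a$, deviates from its mean by more than $kt$ with probability at most $2e^{-2kt^2/a^2}$.
* *Brun's sieve* [9]. For $2\le y\le y'\le B$, the number of positive integers $q\le B$ with no prime factor in $[y,y']$ is $O(B\log y/\log y')$.
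* *Szemerédi's theorem* [20]. Given $\delta>0$ and $k$, every subset of density at least $\delta$ of a long enough interval of integers contains an arithmetic progression of length $k$.

### 3.1. Auxiliary results

**Lemma 1.** – *Let $0<\varepsilon\le1$ and let $\mathbf r_j=(r_{j1},\dots,r_{jn})\in\mathbb Z^n$ for $1\le j\le s$. There exist $\eta\in(0,1/2]$ and $X_0$, depending only on $K$, $\varepsilon$ and the $\mathbf r_j$, with the following property. Let $\kappa_1,\dots,\kappa_s\ge1$ be real numbers with sum $n$, and assume:*

(S) *for each nonempty $J\subset\{1,\dots,n\}$ there is a set $I$ such that the restrictions to $J$ of the $\mathbf r_j$, $j\in I$, are linearly independent and $\sum_{j\in I}\kappa_j\ge|J|$.*

*Let $X\ge X_0$. Let $\omega_1,\dots,\omega_n$ be distinct elements of $K$ whose houses, and a common denominator $q$, are at most $(\log X)^\eta$. Let $u_1,\dots,u_n$ be nonzero complex numbers. Then there are $A_1,\dots,A_n\in\mathcal O$, of house at most $X^{1+\varepsilon}$, such that*
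$$\sum_{i=1}^nu_iA_i\ne0\qquad\text{and}\qquad\Bigl|\sum_{i=1}^nr_{ji}A_ie^{-\omega_i}\Bigr|\le X^{1-\kappa_j+\varepsilon}\quad(1\le j\le s).$$

*Proof.* Put
$$\Omega=(\log X)^\eta,\quad\tau=\frac{\varepsilon}{4n},\quad L=\Bigl\lfloor\frac{\log X}{\log\log X}\Bigr\rfloor,\quad T_j=\lfloor(1-\tau)\kappa_jL\rfloor.$$
Then $L!=X^{1+o(1)}$ and $\Omega^L\le X^\eta$. The letter $Y$ will stand for quantities bounded by $X^{c\eta+o(1)}$, with $c$ depending only on $n$ and $\varepsilon$.

With unknowns $c_{il}\in\mathcal O$, set
$$f_i(x)=L!\sum_{l<L}c_{il}\frac{x^l}{l!}\,e^{-\omega_ix},\qquad F_j=\sum_ir_{ji}f_i .$$
Then
$$F_j^{(k)}(0)=L!\sum_{i}\sum_{l<L,\ l\le k}r_{ji}c_{il}\binom kl(-\omega_i)^{k-l}.\tag{4}$$
We require $F_j^{(k)}(0)=0$ for $k<T_j$. Multiply these equations by $q^k/L!$ and write them in the basis $w_1,\dots,w_d$. We get at most $(1-\tau)dnL$ equations in $dnL$ unknowns, with integer coefficients $O((2\Omega^2)^{nL})$. By Siegel's lemma there is a nonzero solution $(c_{il})$ with houses at most $Y$.

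Let $J$ be the set of $i$ with $f_i\ne0$. The $f_i$, $i\in J$, are linearly independent over $\mathbb C$. Their Wronskian is therefore an exponential times a nonzero polynomial $W$ of degree at most $|J|L$. A change of basis of their span multiplies $W$ by a nonzero constant. By (S) we may take a basis containing the $F_j$, $j\in I$, so that
$$\operatorname{ord}_0W\ge\sum_{j\in I}(T_j-n)\ge(1-\tau)|J|L-n(n+1).$$
The function $g=\sum u_ie^{\omega_i}f_i$ is a nonzero element of the same span. If $t$ is its order at $1$, then $\operatorname{ord}_1W\ge t-n$. Hence $t\le\tau nL+n(n+2)$, and
$$T_j-t\ge(\kappa_j-\varepsilon/2)L-O(1).$$

Define $A_i=q^te^{\omega_i}f_i^{(t)}(1)$. This is an element of $\mathcal O$ of house at most $Y\cdot L!$, and $\sum u_iA_i=q^tg^{(t)}(1)\ne0$. By (4) we have $|F_j^{(k)}(0)|\le Y\cdot L!\,(1+\Omega)^k$ for all $k$. Therefore
$$\Bigl|\sum_ir_{ji}A_ie^{-\omega_i}\Bigr|=q^t\Bigl|\sum_{k\ge T_j}\frac{F_j^{(k)}(0)}{(k-t)!}\Bigr|\le\frac{Y\cdot L!}{(T_j-t)!}\le Y X^{1-\kappa_j+\varepsilon/2}.$$
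These estimates are uniform for $\kappa_j\in[1,n]$. We conclude by taking $\eta$ small and $X_0$ large. ∎

Fix $m$ and $\Delta$, and put $N=(\Delta+1)^m$. For $0<\varepsilon\le1$ and $\rho>0$, call a point $x\in\mathbb C^m$ *$(\varepsilon,\rho)$-bad* if there is a nonzero $P\in\mathbb Z[X_1,\dots,X_m]$, with partial degrees at most $\Delta$, such that
$$H(P)\le e^\rho\qquad\text{and}\qquad\Pi(P)\,|P(e^x)|\le e^{-\varepsilon\rho}M(P,x).$$

**Lemma 2.** – *Let $x$ be $(\varepsilon,\rho)$-bad, with $e^{\varepsilon\rho}>N+1$. There is an integer polynomial $P$ with at least two terms, partial degrees at most $\Delta$ and $H(P)\le e^\rho$, such that*
$$\Pi(P)\,|P(e^x)|\le(N+1)e^{-\varepsilon\rho}M(P,x),$$
*and such that $|\mathrm{Re}\,(\nu-\nu')\cdot x|\le(N+2)\rho$ for all $\nu,\nu'$ in the support of $P$.*

*Proof.* Take $P$ as in the definition, put $M=M(P,x)$, and delete the terms with $|p_\nu e^{\nu\cdot x}|<e^{-(N+1)\rho}M$. This leaves $M$ unchanged and does not increase $\Pi(P)$, which is at most $e^{N\rho}$. It changes $P(e^x)$ by at most $Ne^{-(N+1)\rho}M$. The displayed inequality follows, and it shows that more than one term remains. The remaining exponents satisfy $e^{-(N+2)\rho}M\le|e^{\nu\cdot x}|\le M$. ∎

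### 3.2. Bad points are rare

The next statement is the main step. It is uniform in $x$.

**Proposition.** – *There are positive constants $c$, $\rho_0$ and $\eta\le1/2$, depending only on $m$, $\Delta$ and $\varepsilon$, with the following property. Let $\rho\ge\rho_0$ and $x\in\mathbb C^m$. Let $Z_1,\dots,Z_m$ be nonempty sets of rational numbers with numerators and denominators bounded by $\rho^\eta$. Then the proportion of $z\in Z_1\times\dots\times Z_m$ for which $x+z$ is $(\varepsilon,\rho)$-bad is at most $c/\min_i|Z_i|$.*

*Proof.* Put $\gamma=\varepsilon/(5N)$ and $\kappa_0=2+1/\gamma$. Fix $k$ so large that
$$4\exp\Bigl\{-\frac{2\gamma^2k}{(N+3)^2}\Bigr\}\le\frac1{2\kappa_0(k\Delta+1)^m}.\tag{5}$$
Let $\mathcal Z$ be the set of $z$ to be counted. Call a sequence $z_1,\dots,z_l$ in $\mathcal Z$ *free* if $\sum\mu_i\cdot z_i\ne0$ whenever $\mu_1,\dots,\mu_l\in\mathbb Z^m[\Delta]$ are not all zero.

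Suppose that no free sequence has length $k$, and take a maximal one. Every element of $\mathcal Z$ then lies on one of at most $(2\Delta+1)^{mk}$ affine hyperplanes. Each hyperplane contains a proportion at most $1/\min|Z_i|$ of the grid, and the conclusion follows.

It remains to show that no free sequence $z_1,\dots,z_k$ exists when $\eta$ is small and $\rho$ is large. Assume there is one, and put $X=e^{\gamma k\rho}$.

*Step 1: a change of basis.* Let $P_i=\sum p_{i\nu}X^\nu$ be given by Lemma 2 at $x+z_i$. Let $S_i$ be its support, and let $\nu_i^*$ be the exponent of a term of largest modulus at that point. Denote by $(\mathbf e_\nu)$ the standard basis of $\mathbb C^{S_i}$. Define a second basis by $\mathbf f_{i\nu}=\mathbf e_\nu-\mathbf e_{\nu_i^*}$ for $\nu\ne\nu_i^*$, and $\mathbf f_{i\nu_i^*}=\mathbf e_{\nu_i^*}$. Write
$$\mathbf v_i=\sum_{\nu\in S_i}p_{i\nu}e^{\nu\cdot(x+z_i)}\mathbf e_\nu=\sum_{\nu\in S_i}y_{i\nu}\mathbf f_{i\nu}.$$
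The two systems of coordinates agree except at $\nu_i^*$, where $y_{i\nu_i^*}=P_i(e^{x+z_i})$. Put
$$Y_{i\nu}=\log|p_{i\nu}|\quad(\nu\ne\nu_i^*),\qquad Y_{i\nu_i^*}=-\varepsilon\rho-\sum_{\nu\ne\nu_i^*}\log|p_{i\nu}|.$$
By Lemma 2,
$$|y_{i\nu}|\le(N+1)\,e^{Y_{i\nu}}\,|e^{\nu\cdot(x+z_i)}|\qquad(\nu\in S_i).\tag{6}$$
The numbers $Y_{i\nu}$ lie in $[-N\rho,\rho]$, and their mean over $\nu\in S_i$ is $-\varepsilon\rho/|S_i|\le-5\gamma\rho$. For large $\rho$, the numbers $\mathrm{Re}\,\nu\cdot x$, $\nu\in S_i$, lie in an interval of length $(N+3)\rho$.

*Step 2: typical words.* Give $\mathcal W=S_1\times\dots\times S_k$ the uniform measure. Call a word $\boldsymbol\nu=(\nu_1,\dots,\nu_k)\in\mathcal W$ *typical* if both $\sum_iY_{i\nu_i}$ and $\sum_i\mathrm{Re}\,\nu_i\cdot x$ are within $\gamma k\rho$ of their means. By Hoeffding's inequality, the proportion of atypical words is at most the left side of (5).

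The sum $\nu_1+\dots+\nu_k$ takes at most $(k\Delta+1)^m$ values. Let $\sigma$ be a most frequent value among typical words, and let $\mathcal F$ be the set of typical words with sum $\sigma$. Then $|\mathcal F|\ge|\mathcal W|/(2(k\Delta+1)^m)$. By (5), there are at most $|\mathcal F|/\kappa_0$ atypical words.

*Step 3: elimination of $x$.* Consider the vector
$$\mathbf v=e^{-\sigma\cdot x}\,\mathbf v_1\otimes\dots\otimes\mathbf v_k\in\mathbb C^{\mathcal W}.$$
Its standard coordinate at $\boldsymbol\nu\in\mathcal F$ is $u_{\boldsymbol\nu}e^{\omega_{\boldsymbol\nu}}$, where
$$u_{\boldsymbol\nu}=\prod_ip_{i\nu_i},\qquad\omega_{\boldsymbol\nu}=\sum_i\nu_i\cdot z_i .$$
The $u_{\boldsymbol\nu}$ are nonzero integers bounded by $e^{k\rho}=X^{1/\gamma}$. The $\omega_{\boldsymbol\nu}$ are rational, and they are distinct because the sequence is free. They are bounded by $km\Delta\rho^\eta=o(\rho)$ and have a common denominator at most $\rho^{km\eta}$.

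Now expand $\mathbf v$ in the basis $\mathbf f_{\boldsymbol\nu}=\bigotimes_i\mathbf f_{i\nu_i}$, whose vectors have entries $0,\pm1$. For typical $\boldsymbol\nu$ we have
$$\sum_i Y_{i\nu_i}\le-4\gamma k\rho,\qquad\mathrm{Re}\Bigl(\sum_i\nu_i-\sigma\Bigr)\cdot x\le2\gamma k\rho .$$
By (6), the coefficient of $\mathbf f_{\boldsymbol\nu}$ is then at most $X^{-2+o(1)}$ in modulus. Thus $\mathbf v$ lies within $X^{-2+o(1)}$ of the span $R$ of the atypical $\mathbf f_{\boldsymbol\nu}$, and $\dim R\le|\mathcal F|/\kappa_0$.

*Step 4: the contradiction.* For $J\subset\mathcal F$, let $R_J$ be the projection of $R$ to $\mathbb C^J$. Choose a nonempty $J$ which minimizes $\dim R_J/|J|$, and put $s=\dim R_J$. We have $s\ge1$, since $|u_{\boldsymbol\nu}e^{\omega_{\boldsymbol\nu}}|\ge X^{-o(1)}$. Moreover $\kappa=|J|/s$ is at least $\kappa_0$.

Take a basis $\mathbf r_1,\dots,\mathbf r_s$ of $R_J$ among the projections of the atypical $\mathbf f_{\boldsymbol\nu}$. As $|J|\le N^k$, only finitely many such systems can occur. Hence
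$$(u_{\boldsymbol\nu}e^{\omega_{\boldsymbol\nu}})_{\boldsymbol\nu\in J}=\sum_{j=1}^sc_j\mathbf r_j+O(X^{-2+o(1)}),\qquad|c_j|\le X^{1/\gamma+o(1)}.$$
By the choice of $J$, condition (S) holds with $\kappa_1=\dots=\kappa_s=\kappa$. For small $\eta$ we may therefore apply Lemma 1 over $\mathbb Q$, with $1/2$ in place of $\varepsilon$. Pairing the last identity with the vector $(A_{\boldsymbol\nu}e^{-\omega_{\boldsymbol\nu}})$ gives
$$1\le\Bigl|\sum_{\boldsymbol\nu\in J}u_{\boldsymbol\nu}A_{\boldsymbol\nu}\Bigr|\le X^{1/\gamma+3/2-\kappa_0+o(1)}+X^{3/2-2+o(1)}=X^{-1/2+o(1)}.$$
This is impossible for large $\rho$. ∎

**Lemma 3.** – *Let $a$ and $A$ be positive. The set of $\beta\in K^m$ which are $(\varepsilon,\rho)$-bad for some $\rho$ with $a\log B(\beta)\le\rho\le B(\beta)^A$ is negligible.*

*Proof.* We count such $\beta$ with $B(\beta)\le B$, and we may discard those with $B(\beta)\le B^{1/2}$. An $(\varepsilon,\rho)$-bad point is $(\varepsilon/2,\rho')$-bad for $\rho\le\rho'\le2\rho$. So it is enough to count the $(\varepsilon/2,\rho)$-bad points, where $\rho$ runs over the powers of $2$ in $[\frac a2\log B,\,2B^A]$. Let $c$ and $\eta$ be given by the Proposition for $\varepsilon/2$.

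Fix $\rho$ and the denominators $q_i$ in (2). Let $Z_i\subset q_i^{-1}\mathbb Z\cap[0,B/q_i]$ be sets allowed by the Proposition. If $\beta$ has numerators in $\mathbb Z^{md}[B]$ and $z\in\prod Z_i$, then $\beta-z$ has numerators in $\mathbb Z^{md}[2B]$. Applying the Proposition at each point $x$ with numerators in $\mathbb Z^{md}[2B]$, we find that
$$\text{at most }\ \frac{c\,(4B+1)^{md}}{\min_i|Z_i|}\ \text{ numerators in }\mathbb Z^{md}[B]\text{ give a bad point.}\tag{7}$$

*Integral points.* If $\rho\le B^{1/2}$, Lemma 2 gives $|\mathrm{Re}\,\mu\cdot\beta|\le(N+2)B^{1/2}$ for some nonzero $\mu\in\mathbb Z^m[\Delta]$. There are $O(B^{md-1/2})$ such points. For each of the $O(\log B)$ other values of $\rho$, use (7) with $q_i=1$ and $Z_i=\mathbb Z\cap[0,B^{\eta/2}]$. The total is $O(B^{md-\eta/2}\log B)$.

*All points.* Put $\ell=\log\log B$ and split the values of $\rho$ into two ranges.

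* For $\rho\le e^{\ell^2}$, put $y=\ell^3$ and $y'=(\frac a2\log B)^\eta$.
* For $\rho>e^{\ell^2}$, put $y=(\log B)^2$ and $y'=e^{\eta\ell^2}$.

Each range contains $o(y)$ values of $\rho$, all of which satisfy $y'\le\rho^\eta$. In each range $\log y/\log y'\to0$. By Brun's sieve, for all but $o(B^m)$ choices of $(q_1,\dots,q_m)$, every $q_i$ has a prime factor $p_i\in[y,y']$. For such denominators use (7) with $Z_i=\{j/p_i:0\le j<p_i\}$, and sum over the range. This gives $o(B^{md})$ bad numerators, uniformly in the denominators. The total is $o(B^{m(d+1)})$. ∎

### 3.3. Proof of Theorem 1

It suffices to treat one value of $D$. Put $\Delta=\lceil(2D)^{1/m}\rceil-1$. Then $1\le\Delta<2D^{1/m}$, so we can fix $\varepsilon\in(0,1/4)$ with
$$2D(1+3\varepsilon)\Delta\le4D^{1+1/m}.$$
Choose a set $S$ of $2D$ exponents in $\{0,\dots,\Delta\}^m$, with $0\in S$.

After discarding a negligible set, we may assume that $B=B(\beta)$ is large, that $\mathbb Q(\beta)=K$, and that $\mu\cdot\beta\ne0$ for all nonzero $\mu\in\mathbb Z^m[\Delta]$. Put $\rho=m\Delta h$. The projective point $(\alpha^\nu)_{\nu\in S}$ has height at most $\rho$. Each $\beta_i$ has house and a denominator at most $e^{dh}$, so $B=O(e^{2dh})$ and $\rho\ge(\log B)/(3d)$.

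Suppose that the conclusion fails. Then
$$\delta:=\sum_i|\lambda_i-\beta_i|<e^{-2D(1+3\varepsilon)\rho}.$$
Let $A$ be a large constant depending on $K$, $m$ and $D$.

Assume first that $\rho\ge B^A$. We apply Lemma 1 with
$$n=2D,\quad s=1,\quad\mathbf r_1=(1,\dots,1),\quad\kappa_1=2D,\quad X=e^{(1+2\varepsilon)\rho},$$
and with $\omega_\nu=-\nu\cdot\beta$ and $u_\nu=\alpha^\nu$ for $\nu\in S$. The $\omega_\nu$ have house $O(B)$ and a common denominator at most $B^m$, so the hypotheses hold for large $A$. We obtain a nonzero number $\zeta=\sum A_\nu\alpha^\nu$ in a field of degree $D$. Since $S$ contains $0$, the product formula gives
$$|\zeta|\ge(2DX^{1+\varepsilon})^{-(D-1)}e^{-D\rho}.$$
On the other hand, replacing $\alpha^\nu$ by $e^{\nu\cdot\beta}$ gives
$$|\zeta|\le X^{1-2D+\varepsilon}+X^{1+\varepsilon+o(1)}\delta .$$
Together these yield
$$1\le e^{-(D\varepsilon(1-2\varepsilon)+o(1))\rho}+e^{-(D\varepsilon(3-2\varepsilon)+o(1))\rho},$$
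which is false for large $B$.

Hence $\rho<B^A$. The relative form of Siegel's lemma provides a nonzero integer polynomial $P$, with support in $S$, such that $P(\alpha)=0$ and $H(P)\le\sqrt{2D}\,e^\rho$. Then $\Pi(P)\le(2D)^De^{2D\rho}$, and
$$|P(e^\beta)|=\Bigl|\sum_\nu p_\nu e^{\nu\cdot\beta}\bigl(1-e^{\nu\cdot(\lambda-\beta)}\bigr)\Bigr|\le4D\Delta\,\delta\,M(P,\beta).$$
For large $B$ it follows that $\beta$ is $(\varepsilon,2\rho)$-bad, with $(\log B)/(3d)\le2\rho\le B^{A+1}$. By Lemma 3, such $\beta$ form a negligible set. ∎

### 3.4. Proof of Theorem 2

We may assume that $\varepsilon\le1$, that $B=B(\beta)$ is large, and that $\mu\cdot\beta\ne0$ for all nonzero $\mu\in\mathbb Z^m[\Delta]$. Put $\rho=\log(H(P)B)$. If (3) fails, then $\beta$ is $(\varepsilon,\rho)$-bad and $\rho\ge\log B$. By Lemma 3, it is therefore enough to prove (3) when $\rho\ge B^A$, for a large constant $A$.

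Write $P=\sum_{j=1}^np_jX^{\nu_j}$ with all $p_j\neq0$. The case $n=1$ is trivial, so let $2\le n\le N$. Put $\omega_j=\nu_j\cdot\beta$, and number the terms so that $M(P,\beta)=|p_n|e^{\omega_n}$. Let $\varepsilon'=\varepsilon/N$. For $j<n$ put
$$X_j=|p_j|e^{\varepsilon'\rho},\qquad X=X_1\cdots X_{n-1},\qquad\kappa_j=1+\frac{\log X_j}{\log X},\qquad\mathbf r_j=\mathbf e_j-\mathbf e_n .$$
The $\kappa_j$ have sum $n$, and $\varepsilon'\rho\le\log X\le2N\rho$. Condition (S) holds, because the $\mathbf r_j$ are linearly independent and their restrictions to any proper subset $J$ span $\mathbb Q^J$.

Apply Lemma 1 over $\mathbb Q$, with $u_j=p_j$ and with $\varepsilon'/(4N)$ in place of $\varepsilon$. We obtain the nonzero integer
$$\sum_{j=1}^np_jA_j=P(e^\beta)A_ne^{-\omega_n}+\sum_{j<n}p_je^{\omega_j}\bigl(A_je^{-\omega_j}-A_ne^{-\omega_n}\bigr).$$
Each term of the last sum has modulus at most $e^{-\varepsilon'\rho/2+o(\rho)}$. Hence $|P(e^\beta)A_n|\ge e^{\omega_n}/2$. Since
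$$|A_n|\le Xe^{\varepsilon'\rho/2}=\frac{\Pi(P)}{|p_n|}\,e^{(n-1/2)\varepsilon'\rho},$$
we get $\Pi(P)|P(e^\beta)|\ge e^{-\varepsilon\rho}M(P,\beta)$ for large $B$. This is (3). ∎

### 3.5. Proof of Theorem 3

We may assume $\varepsilon\le1$. Let $\mathcal A$ be the set in the theorem, and suppose that its upper density exceeds $2\delta>0$. Put $r=\lfloor1/\varepsilon\rfloor+1$. We first produce a very good algebraic approximation to a power of $\theta$. We then show that this approximation forces $\mathcal A$ to be sparse further on.

**Lemma 4.** – *For every $\Lambda\ge1$ there are a positive integer $g$ and an algebraic number $\mu\ne0$ of degree at most $r$ such that*
$$\theta^g=\mu(1+y),\qquad0<|y|\le e^{-\Lambda(\mathrm h(\mu)+1)}.\tag{8}$$

*Proof.* Fix $k\ge3r$ with $k+1-r>2r^2\Lambda$. Intervals of any fixed length in which $\mathcal A$ has density at least $\delta$ occur arbitrarily far out. By Szemerédi's theorem there is therefore a $g$ such that $n,n+g,\dots,n+2kg$ all belong to $\mathcal A$ for infinitely many $n$.

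For such an $n$ put $Q=\theta^n$. Implied constants below do not depend on $n$. There are integers
$$a_j=\xi Q\theta^{gj}+O(Q^{-\varepsilon})\qquad(0\le j\le2k).$$
The matrix $(a_{i+j})_{0\le i,j\le k}$ differs by $O(Q^{-\varepsilon})$ from a matrix of rank one. Its minors of order $r+1$ are thus $O(Q^{1-r\varepsilon})$, and its rank is at most $r$ for large $n$.

Let $\phi$ be the linear form on polynomials of degree at most $2k$ defined by $\phi(t^j)=a_j$. Consider the polynomials $P\in\mathbb Q[t]$ of degree at most $k$ with $\phi(t^iP)=0$ for $0\le i\le k$. They are cut out by at most $r$ equations with integer coefficients $O(Q)$. So there is such a $P_1\ne0$ of degree at most $r$. By Siegel's lemma there is also such a $P_2\ne0$ in $\mathbb Z[t]$ with $H(P_2)=O(Q^{r/(k+1-r)})$.

Let $G$ be the greatest common divisor of $P_1$ and $P_2$, taken primitive in $\mathbb Z[t]$. It has degree at most $r$, and $H(G)=O(H(P_2))$ because $G$ divides $P_2$. We can write $G=U_1P_1+U_2P_2$ with $\deg U_i\le k$, so $\phi(G)=0$. Hence
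$$|G(\theta^g)|=O\bigl(H(G)/Q\bigr)\le Q^{-1/2}$$
for large $n$. Thus $G$ has a root $\mu$ with
$$|\theta^g-\mu|\le Q^{-1/(2r)},\qquad\mathrm h(\mu)\le\frac r{k+1-r}\log Q+O(1).$$
For large $n$ this gives (8). We have $y\ne0$ because $\theta$ is transcendental. ∎

**Lemma 5.** – *Let $0<\varepsilon'\le1$. There is a number $\Lambda_0\geq1$, depending only on $r$, $\delta$ and $\varepsilon'$, with the following property. Let $g$, $\mu$, $y$ be as in Lemma 4, with $\Lambda\ge\Lambda_0$. Put $\vartheta=\theta^g$ and $v=\log(1/|y|)$. Let $Q$ be a sufficiently large real number, let $L=\lfloor(\log Q)/v\rfloor$, and let $W$ be an integer with $3rL/\delta\le W\le8rL/\delta$. Then fewer than $\delta W$ integers $z\in[0,W)$ satisfy $\Vert Q\vartheta^z\Vert\le Q^{-\varepsilon'}$.*

*Proof.* Suppose that the set $Z$ of these integers has at least $\delta W\ge3rL$ elements. For $z\in Z$ let $a_z$ be the integer nearest to $Q\vartheta^z$. Put
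$$h=\mathrm h(\mu)+1,\qquad T=\lfloor\varepsilon'L/6\rfloor,\qquad S=L+3T.$$
Then $|y|^{-L}\le Q<|y|^{-L-1}$ and $Q^{-\varepsilon'}\le|y|^{6T}$. The letter $E$ will stand for quantities bounded by $e^{cWh}$, where $c$ denotes constants depending only on $r$. Note that $\mu$ has house and a denominator at most $e^{rh}$.

In the Hermitian space $\mathbb C^Z$ consider the vectors
$$\mathbf b_j(t)=\Bigl(\binom zjt^z\Bigr)_{z\in Z},\qquad\mathbf u_j=\Bigl(\binom zja_z\Bigr)_{z\in Z}.$$
They satisfy
$$|\mathbf u_j-Q\,\mathbf b_j(\vartheta)|\le E|y|^{6T}.\tag{9}$$
Let $V_i$ be spanned by the $\mathbf b_j(\mu')$, where $j<i$ and $\mu'$ runs over the conjugates of $\mu$. Let $V'$ be spanned by $V_S$ and the $\mathbf u_j$ with $j<2T$.

*Step 1: for $j<2T$, the vector $\mathbf u_j$ lies within $E|y|^T$ of $V_S$.* The binomial theorem gives
$$\mathbf b_j(\vartheta)=(1+y)^j\sum_{i\ge0}\binom{i+j}jy^i\,\mathbf b_{i+j}(\mu).$$
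The terms with $i+j<S$ lie in $V_S$, and those with $i+j\geq W$ vanish. The remaining terms have $i\ge L+T+1$, so $Q|y|^i\le|y|^T$. Now use (9).

*Step 2: for $0\le i<T$, the vector $\mathbf b_{S+i}(\mu)$ lies within $E|y|^T$ of $V'$.* For $z\in Z$ consider the polynomial
$$\chi_z(t)=t^{-S}\Bigl((1+t)^z-\sum_{j<S}\binom zjt^j\Bigr)=\sum_{j\ge0}\chi_{zj}\,(t-y)^j .$$
We have $|\chi_{zj}|\le4^W$. Comparing coefficients of $t^i$,
$$\binom z{S+i}=\sum_{i\le j<2T}\binom ji(-y)^{j-i}\chi_{zj}+O(E|y|^T).$$
By Leibniz's rule, the vector $(\chi_{zj}\mu^z)_{z\in Z}$ is congruent modulo $V_S$ to
$$\sum_{l\le j}\binom{-S}{j-l}\,y^{-S-j+l}\,(1+y)^{-l}\,\mathbf b_l(\vartheta).$$
So, modulo $V_S$ and up to an error $E|y|^T$, the vector $\mathbf b_{S+i}(\mu)$ is a combination of the $\mathbf b_l(\vartheta)$, $l<2T$, with coefficients at most $E|y|^{-L-5T}$. By (9), each $\mathbf b_l(\vartheta)$ differs from $\mathbf u_l/Q$ by at most $E|y|^{L+6T}$. This proves the claim.

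*Step 3: a determinant.* Choose a basis of $V_S$ among its generators. Add $n_1$ of the $\mathbf u_j$, $j<2T$, to get a basis of $V'$. Then add $n_2$ of the $\mathbf b_{S+i}(\mu)$, $i<T$, to get a basis of the space spanned by $V'$ and all these vectors. There are at most $W$ vectors in all. Let $\Theta$ be a nonzero maximal minor of their matrix. It lies in the Galois closure of $\mathbb Q(\mu)$, which has degree at most $r!$, and it has a denominator at most $E^W$.

A maximal minor is bounded by the product of the distances from each vector to the span of the preceding ones. Steps 1 and 2 therefore give
$$|\Theta|\le E^W|y|^{T(n_1+n_2)}.$$
A Galois automorphism fixes the $\mathbf u_j$ and maps our basis of $V_S$ to another basis of $V_S$. So Step 1 also shows that every conjugate of $\Theta$ has modulus at most $E^W$. Taking the norm, we find
$$vT(n_1+n_2)\le cW^2h.\tag{10}$$

*Step 4: counting dimensions.* Adjoining the $\mathbf b_{S+i}(\mu)$, $i<T$, to $V_S$ raises the dimension by at most $n_1+n_2$. By conjugation the same holds for each $\mu'$. Hence
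$$\dim V_{S+T}-\dim V_S\le r(n_1+n_2).$$
On the other hand $V_{i+1}=V_i+zV_i$ for $i\geq1$, where $z$ acts by coordinatewise multiplication. If $V_{i+1}=V_i$, then $V_i$ contains $(p(z)\mu^z)_{z\in Z}$ for every polynomial $p$, and so $V_i=\mathbb C^Z$. But $\dim V_{S+T}\le2rL<|Z|$. The spaces $V_S,\dots,V_{S+T}$ are therefore distinct, and $T\le r(n_1+n_2)$.

With (10) this gives $v\le cr(W/T)^2h$. For large $Q$ we have $W/T\le56r/(\delta\varepsilon')$. Since $v\ge\Lambda h$, we reach a contradiction when $\Lambda_0$ is large enough. ∎

*End of the proof.* Take $\varepsilon'=\varepsilon/2$ and $\Lambda=\max\{\Lambda_0,7r^2/\delta\}$. Fix $g$, $\mu$ and $y$ as in Lemma 4, and put $v=\log(1/|y|)$. Then
$$g\log\theta\le r(\mathrm h(\mu)+1)\le rv/\Lambda .$$
Since $\mathcal A$ has upper density greater than $2\delta$, there are arbitrarily large integers $X$ such that $[X,2X)$ contains at least $2\delta X$ elements of $\mathcal A$. For such an $X$ put
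$$W=\Bigl\lfloor\frac{7rX\log\theta}{\delta v}\Bigr\rfloor,$$
so that $gW\le X$. We can cover $[X,2X)$ by disjoint progressions $n,n+g,\dots,n+(W-1)g$ with $X\le n<2X$, all contained in $[X,3X)$. There are at most $2X/W$ of them, so one contains at least $\delta W$ elements of $\mathcal A$.

For this progression put $Q=|\xi|\theta^n$. When $X$ is large, $W$ lies in the range allowed by Lemma 5, and at least $\delta W$ integers $z\in[0,W)$ satisfy
$$\Vert Q\theta^{gz}\Vert<\theta^{-\varepsilon n}\le Q^{-\varepsilon'}.$$
This contradicts Lemma 5 and proves Theorem 3. ∎
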